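\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bff}{\mathbb F}
\newcommand{\E}{\mathbf E}
\newcommand{\SSS}{\mathfrak S}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Reflective lattices and the tight reverse Minkowski inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Regev and Stephens-Davidowitz asked whether $\bz^n$ has the largest Gaussian
mass, at every scale, among Euclidean lattices of rank $n$ without sublattices
of determinant less than one. We prove this, with the case of equality, for
all reflective lattices of all ranks. These include all integral lattices with
a root system of full rank and all lattices obtained from binary codes by
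Construction~A. We do not settle the question for arbitrary lattices.
\end{abstract}

\section{Introduction}
\label{sec:intro}

For a Euclidean lattice $L$ of rank $n$ and $t>0$, put
$$
\Theta_L(t)=\sum_{x\in L}e^{-t|x|^2},\qquad \theta(t)=\Theta_{\bz}(t).
$$
By $\det L$ we mean the covolume of $L$ in its span. As in \cite{LRR}, the
lattice is {\it weakly stable} if $\det M\ge 1$ for all sublattices
$M\subset L$. Every integral lattice is weakly stable.

The reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS2}
(preprint 2016), conjectured by Dadush, gives an upper bound for $\Theta_L$
when $L$ is weakly stable. The same paper raises the question whether
\begin{equation}
\Theta_L(t)\le \theta(t)^n\qquad\text{for all }t>0.
\label{tight}
\end{equation}
This is the {\it tight reverse Minkowski inequality.} It is proved in
\cite{RS2} for $t\ge (n+2)/2$ and in the dual range of small $t$. For integral
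lattices the question is considered in \cite{RS3}. Eisenberg, Regev and
Stephens-Davidowitz \cite{ERS} (2022) proved the analogue of \eqref{tight} for
the Epstein zeta function in its domain of convergence. The sharp results of
\cite{RS2} and \cite{ERS} rest on the absence of local maxima in the space of
lattices of determinant one. The function $\Theta_L(t)$ does have such maxima,
by Heimendahl, Marafioti, Thiemeyer, Vallentin and Zimmermann \cite{HMTVZ}
(2023). Another approach to reverse Minkowski bounds was found by Letwin, Reis
and Rothvoss \cite{LRR} (2026).

In 2026, \eqref{tight} was established for several classes of unimodular
lattices. Kominers treated those of rank at most $32$ \cite{Kom1} and those
obtained by Construction~A from binary self-dual codes \cite{Kom2}. Shi, Dai
and Sol\'e \cite{SDS} treated extremal unimodular lattices, and proved averaged
inequalities for codes over $\bz/4\bz$ and $\bz/6\bz$.

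A lattice is {\it reflective} if the reflections which preserve it have no
common non-zero fixed vector. Equivalently, it is glued from root lattices with
arbitrary real scales, along a subgroup of the sum of their groups of weights
modulo roots. In this paper we show that {\it \eqref{tight} holds for every
weakly stable reflective lattice, with equality only for $\bz^n$.} See Theorem
\ref{th:main}. Neither integrality nor self-duality is assumed, and the rank is
arbitrary. The inequality of \cite{Kom2} is a special case. The general
question, even for unimodular lattices, is not answered here.

We maximize over stable lattices and use induction on the boundary. This scheme
is due to Shapira and Weiss \cite{SW}, and it was applied to Gaussian sums in
\cite{RS2} and \cite{ERS}. We add two things. First, we maximize the ratio of
the two sides of \eqref{tight} in $L$ and $t$ together. This determines the
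variance of the discrete Gaussian distribution and bounds its fourth moments
from above. Second, along a root this distribution is a mixture of two explicit
one-dimensional distributions. This bounds the same moments from below.

In Sect.~\ref{sec:known}, we collect the known facts which we use.

In Sect.~\ref{sec:groups}, we pass from reflection groups to products of
symmetric groups and choose a class of groups suitable for induction.

In Sect.~\ref{sec:pairs}, we introduce maximal pairs and reduce \eqref{tight}
to their non-existence.

In Sect.~\ref{sec:roots}, we estimate fourth moments along roots.

In Sect.~\ref{sec:cases}, we go through the possible groups and obtain the main
theorem.

\section{Stable lattices and Gaussian sums, according to \cite{Gra},
\cite{RS1}, \cite{RS2}}
\label{sec:known}

Let $V$ be a Euclidean space of dimension $n$. A lattice in $V$ is {\it stable}
if it is weakly stable and has determinant $1$. For a primitive sublattice
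$M\subset L$, we identify $L/M$ with the projection of $L$ to $M^\perp$.

\begin{theorem} (See \cite{Gra} and \cite[Sect.~2]{RS2}.)

(1) The stable lattices of rank $n$ in $V$ form a compact set, which is
preserved by $L\mapsto L^\ast$. If $L$ is stable and $M\subset L$ has
determinant $1$, then $M$ is primitive, and $M$, $L/M$ are stable.

(2) Every lattice has a canonical filtration
$0=L_0\subset\dots\subset L_j=L$ by primitive sublattices such that
$a_i^{-1}(L_i/L_{i-1})$ is stable for some numbers $0<a_1<\dots<a_j$. It is
preserved by all isometries of $L$.

(3) If $M\subset L$ is primitive, then
$\Theta_L(t)\le\Theta_M(t)\,\Theta_{L/M}(t)$. Equality holds only if $L$ is the
orthogonal sum of $M$ and $L/M$.
\label{th:stable}
\end{theorem}

For fixed $t$, write $\rho(A)=\sum_{x\in A}e^{-t|x|^2}$. By $X$ we always
denote the random vector which takes the value $x\in L$ with probability
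$e^{-t|x|^2}/\Theta_L(t)$.

\begin{theorem} (Regev and Stephens-Davidowitz \cite{RS1}.)

(1) $\E\,(X\cdot a)^2(X\cdot b)^2\ge \E(X\cdot a)^2\,\E(X\cdot b)^2$ for all
$a,b\in V$.

(2) If $M\subset L$ has finite index, then
$\rho(M+x)/\rho(M)\le\rho(L+x)/\rho(L)$ for all $x\in V$.
\label{th:RS}
\end{theorem}

For $L=\bz$ we write $\xi$ instead of $X$, and we put
$\sigma=\sigma(t)=\E\,\xi^2$, $\tau=\tau(t)=\E\,\xi^4$ and $q=e^{-t}$. For
$t\ge\pi$ we have $q<0.0433$, $\theta(t)<1.09$, and
\begin{equation}
0.999\,\sigma\le \frac{2q}{\theta(t)}\le\sigma\le 2q,\qquad
\tau-\sigma^2\le\sigma,\qquad \sigma\le\frac1{4t}.
\label{Zest}
\end{equation}
The first chain follows from $\theta(t)\sigma=2q(1+4q^3+9q^8+\cdots)$. The next
inequality follows from $\tau-\sigma\le25q^4\le\sigma^2$. For the last one,
differentiate $\theta(t)=\sqrt{\pi/t}\;\theta(\pi^2/t)$ at $t=\pi$ to get
$\sigma(\pi)=1/(4\pi)$, and note that
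$(t\sigma)'=\sigma-t(\tau-\sigma^2)\le\sigma(1-t(1-\sigma))<0$ for $t\ge\pi$.

\section{Reflection groups and their invariant lattices}
\label{sec:groups}

A reflection group which preserves a lattice is a Weyl group. Every Weyl group
has a reflection subgroup of the same rank with all components of type $A$.
Indeed, for $B_m$, $C_m$, $E_7$, $E_8$, $F_4$, $G_2$, and for $D_m$ with even
$m$, there is an orthogonal basis consisting of roots. For odd $m$ we have
$D_m\supset A_3+(m-3)A_1$, and finally $E_6\supset 3A_2$.

We therefore consider groups
$$
W=\SSS_{N_1}\times\dots\times\SSS_{N_j},\qquad
V=V_0\oplus V_1\oplus\dots\oplus V_j,\qquad j\ge0,\quad N_i\ge2 .
$$
The sum is orthogonal. The group $\SSS_{N_i}$ acts on $V_i$ as the Weyl group
of $A_{N_i-1}$ and acts trivially on the other summands. We call
$V_1,\dots,V_j$ the {\it components} of $W$, and we put $d=\dim V_0$. We say
that $W$ is {\it admissible} if
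\begin{equation}
d=0,\qquad\text{or}\qquad d\le 8\ \text{ and }\ N_i\le5\cdot2^{8-d}\
\text{ for all }i.
\label{adm}
\end{equation}
Thus every reflective lattice is invariant under an admissible group.

The components are pairwise non-isomorphic non-trivial irreducible
representations of $W$. So an invariant subspace $U\subset V$ is the sum of
some components and of a subspace of $V_0$. It follows that {\it if $W$ is
admissible, then so are the groups induced on $U$ and on $U^\perp$.}

We shall prove the following assertion by induction on $n$.

\medskip

$(\ast_n)$ {\it If a weakly stable lattice $L\not\cong\bz^n$ of rank $n$ is
invariant under an admissible group, then $\Theta_L(t)<\theta(t)^n$ for all
$t>0$.}

\medskip

It is clear for $n=1$. From now on $n\ge2$.

\section{Maximal pairs}
\label{sec:pairs}

Put $\Psi(L,t)=\log\Theta_L(t)-n\log\theta(t)$. We call $(L,t)$ a {\it maximal
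pair for $W$} if the following conditions hold.

\medskip

(a) $L$ is a stable $W$-invariant lattice of rank $n$ in $V$, and $t\ge\pi$.

(b) $\Psi(L,t)\ge0$, and $\Psi(L,t)\ge\Psi(L',t')$ for every stable
$W$-invariant lattice $L'$ of rank $n$ in $V$ and every $t'>0$.

(c) All $W$-invariant sublattices of $L$ of rank $1,\dots,n-1$ have determinant
greater than $1$.

\begin{proposition}
Assume $(\ast_{n'})$ for all $n'<n$. Let $W$ be an admissible group which has
no maximal pair. Then $(\ast_n)$ holds for all $W$-invariant lattices.
\label{prop:reduction}
\end{proposition}

\begin{proof}
Suppose that $L\not\cong\bz^n$ is weakly stable and $W$-invariant, and that
$\Psi(L,t)\ge0$. The canonical filtration of $L$ is $W$-invariant and has
$a_1\ge1$. If it had more than one step, then $a_2>1$. Theorem
\ref{th:stable}(3) and induction would then give $\Psi(L,t)<0$. So $a_1^{-1}L$
is stable. Replacing $L$ by it does not decrease $\Psi$, and increases $\Psi$
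if $a_1>1$. Thus we may assume that $L$ is stable and still not isometric to
$\bz^n$.

By Poisson summation, $\Psi(L',t')=\Psi(L'^\ast,\pi^2/t')$ when $\det L'=1$.
Hence $\Psi(L',t')\to0$ as $t'\to\infty$ or $t'\to0$, uniformly on the compact
set of stable $W$-invariant lattices. If the supremum of $\Psi$ is positive, it
is therefore attained. If it is zero, it is attained at our pair. In both cases
we get a pair $(L,t)$ with $L\not\cong\bz^n$ which satisfies (b). Passing to
the dual lattice if necessary, we also get (a).

If (c) failed for a sublattice $M$, then
$\Theta_L(t)\le\Theta_M(t)\Theta_{L/M}(t)\le\theta(t)^n$ by induction. Since
$\Psi(L,t)\ge0$, both inequalities would be equalities, and $L\cong\bz^n$. So
(c) holds, and $(L,t)$ is a maximal pair.
\end{proof}

\begin{proposition}
Let $(L,t)$ be a maximal pair for $W$. Let $\Pi$ be an orthogonal projection of
rank $m\ge1$ which commutes with $W$. Then
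\begin{equation}
\E|\Pi X|^2=m\sigma,\qquad
\frac{\Var|\Pi X|^2}{m\sigma}-\frac1t\le\frac mn\Bigl(1-\frac1t\Bigr).
\label{variation}
\end{equation}
\label{prop:variation}
\end{proposition}

\begin{proof}
Put $h=m/n$ and $L_u=e^{u(\Pi-h)/2}L$. This lattice is $W$-invariant and has
determinant $1$. A lattice has only finitely many sublattices of bounded
determinant. Hence $L_u$ satisfies (c) for small $|u|$. If it were not stable,
the first term of its canonical filtration would contradict (c). So $L_u$ is
stable, and the function
$$
\Psi(L_u,te^{uh})=\log\sum_{x\in L}e^{-t|x|^2-t(e^u-1)|\Pi x|^2}
-n\log\theta(te^{uh})
$$
has a local maximum at $u=0$. Its first derivative there is
$-t\,\E|\Pi X|^2+mt\sigma$, which must vanish. The second derivative then gives
$$
t^2\Var|\Pi X|^2-mt\sigma\le\frac{m^2}{n}\bigl(t^2(\tau-\sigma^2)-t\sigma\bigr).
$$
Now divide by $mt^2\sigma$ and use \eqref{Zest}.
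\end{proof}

\section{Fourth moments along roots}
\label{sec:roots}

In this section $(L,t)$ is a maximal pair for $W$. We fix a component of type
$A_m$, put $N=m+1$, and denote by $\Pi$ the projection onto it. Its roots
$\alpha$ are normalized by $|\alpha|^2=2$; they need not lie in $L$. We have
\begin{equation}
\sum_{\alpha>0}(x\cdot\alpha)^2=N|\Pi x|^2 .
\label{frame}
\end{equation}
Let $e$ be a unit vector along a root, and put $\mu=\E(X\cdot e)^4$. The group
$W$ is transitive on the $Nm$ roots. So \eqref{variation} and \eqref{frame}
give $\E(X\cdot e)^2=\sigma$.

\begin{proposition}
We have
$$
\frac\mu\sigma\ge\frac12N^{-1/m},\qquad
\frac\mu\sigma\ge\frac14+\frac ct,
$$
where $c=1$. If $t\ge5$, one can take $c=1.1$.
\label{prop:fourth}
\end{proposition}

\begin{proof}
For $x\in L$, the reflection in $e$ shows that $2(x\cdot e)e\in L$. Hence
$L\cap\br e=\sqrt\ell\,\bz e$ for some $\ell\ge1$, and
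$x\cdot e\in\frac12\sqrt\ell\,\bz$. The lattice $L$ contains
$\sqrt{\ell/2}\,A_m$, which has determinant $(\ell/2)^{m/2}\sqrt N$. So
$\ell\ge2N^{-1/m}$.

On each line parallel to $e$ which meets $L$, the values $x\cdot e$, $x\in L$,
fill either $\sqrt\ell\,\bz$ or $\sqrt\ell\,(\bz+\frac12)$. Let $p$ be the
probability that $X$ lies on a line of the second kind. Then
$p\ell/4\le\sigma$, so $p\ell\le1/t$ by \eqref{Zest}. Conditioned on a line of
the first kind, $X\cdot e/\sqrt\ell$ is distributed as $\xi$ with the parameter
$t\ell$. Put $z=t(\ell-1)\ge0$. The contribution of the lines of the first kind
to $\E(X\cdot e)^2$ is
$$
\sigma_0=(1-p)\,\ell\,\sigma(t\ell)
\ge\Bigl(\ell-\frac1t\Bigr)\frac{2e^{-t\ell}}{\theta(t)}
\ge0.999\Bigl(\ell-\frac1t\Bigr)e^{-z}\sigma .
$$
The non-zero values of $(X\cdot e)^2$ are at least $\ell$ on lines of the first
kind, and at least $\ell/4$ on the others. Therefore
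$$
\mu\ge\ell\sigma_0+\frac\ell4(\sigma-\sigma_0)
=\frac\ell4\,\sigma+\frac{3\ell}4\,\sigma_0 .
$$
This proves the first inequality. Substituting $\ell=1+z/t$, we also get
$$
4t\Bigl(\frac\mu\sigma-\frac14\Bigr)\ge z+Ke^{-z},\qquad
K=2.99\,\frac{(t+z)(t+z-1)}{t}\ge2.99\Bigl(t+2z-1-\frac1{4t}\Bigr).
$$

For $t\ge\pi$ we have $K\ge5.9(1+z)$. The maximum of $(4-z)e^z/(1+z)$ on
$z\ge0$ is attained at $z=(3+\sqrt5)/2$ and is less than $5.3$. So
$z+Ke^{-z}\ge4$.

For $t\ge5$ we have $K\ge5.8(2+z)$. The maximum of $(4.4-z)e^z/(2+z)$ on
$z\ge0$ is attained at $z=1.2+\sqrt{3.84}$ and is less than $5.7$. So
$z+Ke^{-z}\ge4.4$.
\end{proof}

\begin{proposition}
If $W$ has a maximal pair, then $n<\max(9,\,2m)$ for every component $A_m$ of
$W$.
\label{prop:component}
\end{proposition}

\begin{proof}
We square \eqref{frame} and take expectations. Each of the $Nm/2$ positive
roots has $\E(X\cdot\alpha)^4=4\mu$. It is non-orthogonal to $2(m-1)$ other
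positive roots $\beta$. For these, $\E\,(X\cdot\alpha)^2(X\cdot\beta)^2=2\mu$.
This follows from $\SSS_3$-symmetry and the identity
$(a^2+b^2+(a+b)^2)^2=2(a^4+b^4+(a+b)^4)$. For the remaining $(m-1)(m-2)/2$
positive roots $\beta$, the same expectation is at least $4\sigma^2$ by Theorem
\ref{th:RS}(1). Thus
$$
\E|\Pi X|^4\ge\frac mN\bigl(2m\mu+(m-1)(m-2)\sigma^2\bigr).
$$
Put $r=2m/(m+1)$, so that $1\le r<2$. Subtracting $m^2\sigma^2$ and using
\eqref{variation}, we obtain
\begin{equation}
R:=r\,\frac\mu\sigma-(3r-2)\sigma-\frac1t\le\frac mn\Bigl(1-\frac1t\Bigr).
\label{R}
\end{equation}
On the other hand, Proposition \ref{prop:fourth} and \eqref{Zest} give
\begin{equation}
R\ge\frac r4+\frac{r(c-3/4)-1/2}{t},
\label{R1}
\end{equation}
and, since $4\sigma\le8e^{-7}<0.008$ for $t\ge7$,
\begin{equation}
R\ge\frac{m}{m+1}(m+1)^{-1/m}-0.008-\frac1t\qquad\text{if }t\ge7 .
\label{R2}
\end{equation}
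The right sides of \eqref{R1} and \eqref{R2} increase with $m$. Suppose that
$n\ge\max(9,2m)$.

Let $m\le3$. Then \eqref{R1} gives $R\ge\frac r4(1-\frac1t)$, and $r/4>m/9$.

Let $m=4$. For $t<7$ we have $R\ge0.4-0.1/t$, and for $t\ge7$ we have
$R\ge0.526-1/t$. In both ranges $R>\frac49(1-\frac1t)$.

Let $m\ge5$. Then $R\ge\frac5{12}-\frac1{12t}$ for $t<5$,
$R\ge\frac5{12}+\frac1{12t}$ for $5\le t<7$, and $R\ge0.574-1/t$ for $t\ge7$.
In all three ranges $R>\frac12(1-\frac1t)$.

Each of these conclusions contradicts \eqref{R}.
\end{proof}

\section{The inequality for concrete admissible groups}
\label{sec:cases}

Assume $(\ast_{n'})$ for all $n'<n$, and let $W$ be admissible. By Proposition
\ref{prop:reduction}, it is enough to find an admissible subgroup of $W$ which
has no maximal pair. If $n\ge9$, then $W$ has at least one component. So, by
\eqref{adm}, the four cases below are exhaustive.

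\medskip

{\bf Case 1.} Let $2\le n\le8$. The trivial group is admissible. Suppose that
it has a maximal pair $(L,t)$. The known Hermite constants
\cite[Ch.~1]{CS} satisfy $\gamma_n\le1+n/8$ for $n\le8$. So there is a non-zero
$w\in L^\ast$ with $|w|^2\le1+n/8$. Since $X\cdot w$ is an integer,
$\E(X\cdot w)^4\ge\E(X\cdot w)^2$. We apply \eqref{variation} to the projection
onto $\br w$ and use $\sigma\le1/(4t)$. The result is
$$
\frac8{n+8}-\frac1n\le\frac1\pi\Bigl(\frac54-\frac1n\Bigr).
$$
For $n=2$ the left side is $0.3$ and the right side is less than $0.24$. For
$3\le n\le8$ the left side is at least $3/8$ and the right side is less than
$0.36$. This is a contradiction.

\medskip

{\bf Case 2.} Let $n\ge9$, and let $W$ have either a component of rank at most
$4$ or at least two components. The rank $m$ of its smallest component
satisfies $n\ge\max(9,2m)$. By Proposition \ref{prop:component}, $W$ has no
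maximal pair.

\medskip

{\bf Case 3.} Let $n\ge9$ and $W=\SSS_N$, where $6\le N\le5\cdot2^{8-d}$. Then
$d\le7$. The subgroup
$\SSS_{\lfloor N/2\rfloor}\times\SSS_{\lceil N/2\rceil}$ fixes a subspace of
dimension $d+1$, and $\lceil N/2\rceil\le5\cdot2^{7-d}$. So this subgroup is
admissible, and it belongs to Case~2.

\medskip

{\bf Case 4.} Let $d=0$ and $W=\SSS_N$, where $N=n+1\ge1281$. In particular,
$\log N>7.15$. Suppose that $(L,t)$ is a maximal pair. We shall show that
$\Psi(L,t)<0$, contrary to (b).

As in the proof of Proposition \ref{prop:fourth}, invariance under the
reflections gives $L=a\Lambda$ with $A_n\subset\Lambda\subset A_n^\ast$. Let
$k=[A_n^\ast:\Lambda]$; it divides $N$. Then $\Lambda$ is the projection of
$$
D=\{x\in\bz^N\ |\ x_1+\dots+x_N\equiv0 \bmod k\}
$$
along $\mathbf 1=(1,\dots,1)$. Since $\det\Lambda=k/\sqrt N$, we have
$a^{-2}=(k^2/N)^{1/n}$. Put
$$
s=2t\sigma\le\frac12,\qquad b=n(a^{-2}-1).
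$$

{\it Bounds for $\sigma$ and $t$.} Let $\lambda$ be the least norm $|x|^2$ of a
non-zero $x\in L$. For $\Pi=1$, \eqref{variation} says that $\E|X|^2=n\sigma$
and $\Var|X|^2\le n\sigma$. Since $\E|X|^4\ge\lambda\,\E|X|^2$, we get
$n\sigma\ge\lambda-1$. The class $i=1,\dots,n$ of $A_n^\ast/A_n$ has minimal
norm $i(N-i)/N$. So for $k=1$ we have $\lambda=N^{1/n}n/N\ge1+6/n$. For $k\ge2$
we have $\lambda\ge2N^{-1/n}(1-2/N)\ge1.98$. Together with $\sigma\le2e^{-t}$,
this gives
\begin{equation}
s\ge37/N^2,\qquad t\le2\log N,\qquad\text{and}\qquad
N\sigma\ge0.98\ \text{ if }k\ge2 .
\label{range}
\end{equation}

{\it Reduction to one dimension.} By Jensen's inequality,
$$
\Theta_\Lambda(t)=\Theta_L(t)\,\E\,e^{-t(a^{-2}-1)|X|^2}
\ge\Theta_L(t)\,e^{-sb/2}.
$$
Put $f(u)=\rho(\bz+u)/\theta(t)$. Integrating the Gaussian along the lines
parallel to $\mathbf 1$, and then using Theorem \ref{th:RS}(2) for
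$D\subset\bz^N$, we get
$$
\Theta_\Lambda(t)=\sqrt{\frac{Nt}\pi}\int_{-1/2}^{1/2}\rho(D+u\mathbf 1)\,du
\le\theta(t)^N\,P\,J,
$$
where
$$
P=\frac{\rho(D)}{\theta(t)^N},\qquad
J=\sqrt{\frac{Nt}\pi}\int_{-1/2}^{1/2}f(u)^N\,du .
$$
Also $\log\theta(t)\le\theta(t)-1\le\theta(t)\sigma\le0.18\,s$. Therefore
\begin{equation}
\Psi(L,t)\le0.18\,s+sb/2+\log J+\log P .
\label{Psi}
\end{equation}

{\it The factor $J$.} We have $f(u)=e^{-tu^2}\E\cosh(2tu\xi)$. For $|z|\le1$,
$$
\E(\cosh z\xi-1)\le z^2\,\E(\cosh\xi-1)\le0.55\,\sigma z^2 .
$$
So $f(u)\le e^{-t(1-1.1s)u^2}$ for $|u|\le1/(2t)$. By Poisson summation and the
Jacobi triple product, the even function $f$ decreases on $[0,1/2]$. Hence
$$
J\le(1-1.1s)^{-1/2}+\sqrt{Nt/\pi}\;e^{-N(1-1.1s)/(4t)} .
$$
The first term is at most $e^{0.8s}$, by convexity of its logarithm on
$0\le s\le1/2$. We claim that $(1-1.1s)/(4t)\ge1/(9\log N)$. For $t\le6$ the
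left side is at least $0.45/24$. For $t\ge6$ we have $s\le4te^{-t}<0.06$, and
we use $t\le2\log N$. Since $N\ge25\log^2N$, the claim shows that the second
term is at most $N^{0.77}N^{-2.77}\le s/37$. Thus
$$
\log J\le0.83\,s .
$$

{\it The factor $P$.} Let $\varphi(u)=\E\cos2\pi u\xi$, which is positive by
Poisson summation. For $|u|\le1/2$, \eqref{Zest} gives
$\varphi(u)\le1-1.998\,\sigma\sin^2\pi u\le e^{-7.99\,\sigma u^2}$. So
$$
P=\frac1k\sum_{i\bmod k}\varphi(i/k)^N
\le\frac1k+\int_{\br}e^{-7.99N\sigma u^2}du
\le\frac1k+\frac{0.63}{\sqrt{N\sigma}} .
$$

{\it Conclusion.} If $k\le5$, then $b\le-3.9$. Since $P\le1$, \eqref{Psi} gives
$\Psi(L,t)\le(1.01-1.95)s<0$.

Let $k\ge6$. We have $b\le1.003\log\max(1,k^2/N)$, so
\begin{equation}
e^{\Psi(L,t)}\le\frac Gk+\frac{0.63\,G}{\sqrt{N\sigma}},\qquad
G=e^{1.01s}\max(1,k^2/N)^{0.502s}\le N^{0.65s}.
\label{last}
\end{equation}
If $s\log N\le0.3$, then by \eqref{range} the right side is at most
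$e^{0.195}(1/6+0.63/\sqrt{0.98})<0.98$.

It remains to consider $0.3/\log N\le s\le1/2$. Here
$G/k\le e^{0.505}/6<0.28$. From
$s^3/\sigma^2=8t^3\sigma\le16\pi^3e^{-\pi}$ we get $\sigma\ge0.215\,s^{3/2}$.
So the second term in \eqref{last} is at most
$$
1.36\,N^{0.65s-1/2}s^{-3/4}.
$$
This is a convex function of $s$. Its values at the two ends of the interval
decrease with $N$, and for $N=1281$ they are less than $0.51$ and $0.66$. Thus
$e^{\Psi(L,t)}<0.94$. This finishes Case~4.

\medskip

The induction is complete, and $(\ast_n)$ holds for all $n$. By
Sect.~\ref{sec:groups}, we arrive at the main result.

\begin{theorem}
Let $L$ be a Euclidean lattice of rank $n$ all of whose sublattices have
determinant at least $1$. Suppose that $L$ is reflective, or that it is
preserved by reflections in at least $n-8$ pairwise orthogonal vectors. Then
$$
\sum_{x\in L}e^{-t|x|^2}\le\sum_{x\in\bz^n}e^{-t|x|^2}\qquad
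\text{for all }t>0 .
$$
If equality holds for one value of $t$, then $L$ is isometric to $\bz^n$.
\label{th:main}
\end{theorem}

\begin{remark}
{\rm
Here are three consequences.

(a) In an integral lattice, every vector of norm $1$ or $2$ defines a
reflection. So \eqref{tight} holds for every positive definite integral
lattice, of any rank and determinant, in which such vectors span a sublattice
of finite index.

(b) Let $C\subset\bff_2^n$ be a linear code of dimension $k\ge1$ such that
every subcode of dimension $i$ has support of size at least $in/k$. The lattice
$$
2^{k/n-1}\{x\in\bz^n\ |\ x\bmod 2\in C\}
$$
is invariant under all sign changes. Its canonical filtration is therefore cut
out by coordinate subspaces, and the condition on supports shows that it is
stable. So it satisfies \eqref{tight}. Self-dual codes give the case treated in
\cite{Kom2}.

(c) Let $L\not\cong\bz^n$ be stable and reflective, and let $\zeta_L(w)$ be the
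analytic continuation of $\sum_{x\in L,\,x\ne0}|x|^{-2w}$. Then
$$
\Gamma(w)\bigl(\zeta_L(w)-\zeta_{\bz^n}(w)\bigr)
=\int_0^\infty\bigl(\Theta_L(t)-\theta(t)^n\bigr)t^{w-1}dt<0
$$
for all $w>0$, $w\ne n/2$. For these lattices, this extends the inequality of
\cite{ERS} from $w>n/2$ to the critical interval $0<w<n/2$.
}
\end{remark}

\begin{remark}
{\rm
Suppose that \eqref{tight} fails for some weakly stable lattice, and let $n$ be
the least rank in which this happens. Then $n\ge9$. The proof of Proposition
\ref{prop:reduction}, applied to a positive value of $\Psi$, and Proposition
\ref{prop:component} with $m=1$ show that no counterexample of rank $n$ is
preserved by a reflection. For lattices of large rank without reflections, we
have no substitute for Proposition \ref{prop:fourth}.
}
\end{remark}

\end{document}
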